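\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\W}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathfrak B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A Kazhdan filtration for q-W algebras]{A Kazhdan filtration, Skryabin equivalence and localization for q-W algebras of all conjugacy classes}
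\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the equivariant Skryabin equivalence for the q-W algebra of every conjugacy class in the Weyl group, over every commutative ring and for every invertible value of $q$. At roots of unity the nilpotent subalgebra is taken with divided powers, and we determine exactly when they can be omitted. The equivalence extends to algebras with a quantum moment map. It gives the localization theorem for biequivariant quantum $\mathcal D$--modules for all $q$ which are not roots of unity. The proof rests on a multiplicative analogue of the Kazhdan filtration.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra, $G$ the corresponding simply connected group and $W$ the Weyl group. A nilpotent element of $\g$ gives rise to a nilpotent subalgebra $\m$ with a character $\chi$, and to a finite W--algebra. Extending a theorem of Kostant \cite{Ko}, Skryabin \cite{Sk} identified modules over the W--algebra with $\g$--modules on which the elements $x-\chi(x)$, $x\in\m$, are locally nilpotent. The Beilinson--Bernstein theorem then describes them by $\D$--modules on the flag variety (see \cite{GG,DK}).

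Quantum group counterparts of W--algebras were introduced by Sevostyanov \cite{S1}. To the conjugacy class of $s\in W$ he attached a twisted quantum group, a subalgebra $M$ with a character, and a q-W algebra $\W$ which quantizes a transversal slice to conjugacy classes in $G$. The Coxeter class corresponds to Kostant's case. In \cite{S2} the algebra $\W$ is the algebra of $M$--invariants in a cyclic module $Q$ over the locally finite part $A$ of the quantum group.

The main result of \cite{S2}, Theorem 7.7, is an equivalence between finitely generated $\W$--modules and finitely generated $M$--equivariant $A$--modules, the latter being cofree over $M$. It is obtained by deformation from $q=1$ and holds for generic values $q=\varepsilon$. It also requires one of the two involutions in a Carter decomposition of $s$ to be a product of commuting simple reflections. Chapter 5 of the monograph \cite{S5} contains a second proof, by Zhelobenko type operators, which specifies the admissible $\varepsilon$. That proof is for $\varepsilon$ not a root of unity, and the category is modified to accommodate localizations of the quantum group. At certain odd roots of unity there is an equivalence of a different kind, for finite--dimensional quotients of the De Concini--Kac algebra (\cite{S3}, \cite[Ch.~6]{S5}).

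In Theorem \ref{main} we prove the equivalence and the cofreeness for \emph{all $s\in W$, all commutative rings, all invertible $q$ and all modules}, without localizing $A$ or $Q$. We also show that $Q$ is free over $\W$ and that the formation of $\W$ commutes with every base change. Here $M$ is taken with divided powers. Corollary \ref{sharp} gives the exact set of $\varepsilon$ for which the formulation of \cite{S2}, which has no divided powers, is true. The theorem also covers subalgebras $M$ that do not occur in \cite{S1} (Remark \ref{example}).

In Section \ref{Dmod} we replace $A$ by an arbitrary algebra with a quantum moment map. Combining this with the theorem of Backelin and Kremnizer \cite{BK}, we extend the localization theorem \cite[Theorem 8.4]{S2} to all $s$, and from generic transcendental $\varepsilon$ to all $\varepsilon$ which are not roots of unity. We do not treat localization at roots of unity.

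The proof uses neither the classical limit nor the cross--section theorem. We define a degree on matrix coefficients which plays the role of the Kazhdan degree in \cite{GG}. An argument with quantum Bruhat cells shows that coefficients of negative degree vanish in $Q$ and that those of degree zero are constants. This yields elements of $Q$ dual to a PBW basis of $M$ (Section \ref{kazh}). The passage from such elements to the equivalence is Skryabin's argument. The idea of finding coordinates along $M$ among matrix coefficients is due to Sevostyanov \cite{S4,S5}. The link between characters of $M$ and deletions from a reduced word appears, in the untwisted case, in the work of Heckenberger and Kolb \cite{HK}.

\section{Notation}

Let $\Phi$ be the root system of $\g$ in the Euclidean space $\h_{\mathbb R}$, with $(\alpha,\alpha)=2$ for short roots, and put $\alpha^\vee=2\alpha/(\alpha,\alpha)$. Let $P$ be the weight lattice and $\Phi_+$ a positive system with simple roots $\alpha_i$. Denote by $C_+$ the dominant chamber, and put $C_-=-C_+$, $D=|\Phi_+|$ and $\mathbb N=\{0,1,\ldots\}$.

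A reduced word $i_1\ldots i_D$ for the longest element of $W$ gives a normal ordering $\beta_1<\dots<\beta_D$ of $\Phi_+$, where $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. The initial segments of normal orderings are exactly the inversion sets
$$\Inv(p)=\{\beta\in\Phi_+:(p,\beta)<0\},\qquad p\in\h_{\mathbb R},$$
and $p$ can always be taken regular. Inversion sets form a lattice under inclusion, and any chain of them consists of initial segments of one normal ordering \cite[Ch.~3]{BB}.

Let $\dist(C,C')$ be the number of walls separating two chambers. Chambers $C_1,\dots,C_n$ are \emph{aligned} if $\sum_i\dist(C_i,C_{i+1})=\dist(C_1,C_n)$. Equivalently, no root changes sign more than once along the sequence.

\section{Quantum groups}

We follow the conventions of \cite{Ja}. The facts recalled here can be found in \cite[Ch.~4--8]{Ja}, \cite[Ch.~37--41]{Lu} and \cite[\S9]{DP}.

Fix a $W$--stable lattice $P\subset\Lambda\subset\mathbb QP$ and an integer $d>0$ with $d(\Lambda,P)\subset\mathbb Z$. Let $\A$ be an integral domain of characteristic zero with a unit $q^{1/d}$ which is not a root of unity, and let $\K$ be its field of fractions. Roots of unity and positive characteristic will be reached by base change. The symbol $*$ in a formula stands for a unit of $\A$.

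Let $U$ be the quantum group over $\K$ with generators $E_i,F_i,K_\mu$, $\mu\in\Lambda$, and comultiplication
$$\Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\quad \Delta F_i=F_i\otimes K_{-\alpha_i}+1\otimes F_i,\quad \Delta K_\mu=K_\mu\otimes K_\mu.$$
It has the usual subalgebras $U^\pm,U^0,U^{\ge0},U^{\le0}$. Let $U_\A$ be the $\A$--algebra generated by the $K_\mu$ and the divided powers $E_i^{(n)},F_i^{(n)}$. Let $T_i$ be the braid group automorphisms, with $T_i(E_i)=-F_iK_{\alpha_i}$. The antiautomorphism $\tau$ which fixes $E_i,F_i$ and inverts $K_\mu$ satisfies $\tau T_i\tau=T_i^{-1}$.

A normal ordering gives root vectors $E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})\in U^+$. Put $q_\beta=q^{(\beta,\beta)/2}$ and $\tilde E_\beta=(q_\beta-q_\beta^{-1})E_\beta$. For $a\in\mathbb N^D$ put
$$E^{(a)}=E_{\beta_D}^{(a_D)}\cdots E_{\beta_1}^{(a_1)},\qquad \tilde E^a=\tilde E_{\beta_D}^{a_D}\cdots\tilde E_{\beta_1}^{a_1},\qquad |a|=\sum a_k\beta_k .$$
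We use the same notation for $F$. The $E^{(a)}$ form an $\A$--basis of $U_\A^+$, and so do the products in the opposite order. For a segment $\Sigma$ of the ordering, the monomials supported on $\Sigma$, in either order, span a subalgebra $U_\A[\Sigma]$. If $\Sigma$ is initial, this subalgebra depends only on the set $\Sigma$. For $\alpha<\beta$ the Levendorskii--Soibelman relations express
\begin{equation}\label{LS}
E_\alpha E_\beta-q^{(\alpha,\beta)}E_\beta E_\alpha
\end{equation}
through monomials supported strictly between $\alpha$ and $\beta$.

\begin{lemma}\label{cop}
The element $\Delta E_\beta-E_\beta\otimes1-K_\beta\otimes E_\beta$ is a linear combination of terms $E^{(a)}K_{|b|}\otimes E^{(b)}$, where $a\ne0$ is supported on roots $<\beta$ and $b\neq0$ on roots $>\beta$.
\end{lemma}

\begin{proof}
This is well known. The $F^{(a)}$ and $E^{(a)}$ are orthogonal bases for the Hopf pairing, and $(yy',x)=(y\otimes y',\Delta x)$. So a term with $a,b\ne0$ can occur only if $F_\beta$ occurs in the PBW expansion of $F^{(a)}F^{(b)}$. Let $\gamma$ be the largest root in the support of $a$. The monomials supported on roots $\ge\gamma$ span a subalgebra, so every monomial in the expansion involves a root $\geq\gamma$. Hence $\gamma\le\beta$, and $\gamma\neq\beta$ because $|a|+|b|=\beta$. The argument for $b$ is symmetric.
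\end{proof}

Let $q^\Omega$ act by $q^{(\mu,\mu')}$ on a tensor product of vectors of weights $\mu,\mu'$. There is a universal R--matrix $R=q^\Omega\Theta^{-1}$, with $\Delta^{opp}=R\Delta R^{-1}$ and $\Theta=\sum_a*\,F^{(a)}\otimes\tilde E^a$ (\cite[7.1, 8.30]{Ja}). On each weight space of $U^-$ the antipode agrees with $\tau$ up to a unit and a Cartan factor. The identity $R=(S^{-1}\otimes{\rm id})R^{-1}$ therefore gives
\begin{equation}\label{theta}
\Theta^{-1}=\sum_a*\,\tau(F^{(a)})\otimes\tilde E^a=\sum_a*\,\tau(\tilde F^a)\otimes E^{(a)}.
\end{equation}

A \emph{lattice} is a $U_\A$--stable $\A$--form $V=\bigoplus_{\mu\in P} V_\mu$ of a finite--dimensional $U$--module of type 1, with free weight spaces. The $T_i$ act on every lattice, compatibly with their action on $U$, and satisfy the braid relations. For dominant $\lambda$ the Weyl lattice is the image of $U_\A^-$ in $U^-/\sum_iU^-F_i^{(\lambda,\alpha_i^\vee)+1}$. We denote it by $V(\eta)$ for any $\eta\in W\lambda$, and we write $v_\eta$ for a generator of its weight space of weight $\eta$.

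\begin{lemma}\label{split}
Let $\Sigma$ be a segment, and let $\eta\in P$ satisfy $(\eta,\beta)<0$ for all $\beta\in\Sigma$. Fix a weight $\alpha$. For large $n$ the map $U_\A[\Sigma]_\alpha\to V(n\eta)$, $x\mapsto xv_{n\eta}$, is a split injection of $\A$--modules.
\end{lemma}

\begin{proof}
Applying a product of the $T_i^{-1}$, we may assume that $\Sigma$ is initial. Enlarging it, we may assume that $\Sigma=\Inv(\eta)$. Let $j_1\ldots j_k$ be the corresponding word and $z$ its product, so that $\lambda=z^{-1}\eta$ is dominant.

Apply $T_{j_k}^{-1}\cdots T_{j_1}^{-1}$. The vector $v_{n\eta}$ becomes $*\,v_{n\lambda}$. Up to units and Cartan factors, the monomials supported on $\Sigma$ become the monomials $\tau(F^{(b)})$ for the word $j_k\ldots j_1$. The roots of this word are the $-z^{-1}\beta$, $\beta\in\Sigma$, and none is orthogonal to $\lambda$. Complete the word to a normal ordering in which the roots orthogonal to $\lambda$ come last.

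The monomials $\tau(F^{(b)})$ involving one of these last roots span the left ideal $\sum_{(\lambda,\alpha_i)=0}U^-F_i$. In a fixed weight, and for large $n$, this is the annihilator of $v_{n\lambda}$. So the remaining monomials of that weight map to a basis of a weight space of $V(n\lambda)$.
\end{proof}

\section{Coideal subalgebras associated to Weyl group elements}

\begin{definition}
A \emph{datum} consists of a normal ordering of $\Phi_+$, an initial segment $\Phi_\m=\{\beta_1,\dots,\beta_m\}$ and linearly independent roots $\gamma_1<\dots<\gamma_r$ in $\Phi_\m$, subject to the following condition.
\begin{itemize}
\item[(N)] If $\alpha<\beta$ lie in $\Phi_\m$, then $\alpha+\beta$ is not an $\mathbb N$--linear combination of the $\gamma_i$ lying strictly between $\alpha$ and $\beta$.
\end{itemize}
\end{definition}

Let $\Gamma\subset\{1,\dots,m\}$ be the set of positions of the $\gamma_i$, and let $\h'$ be their span. Put
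$$s=s_{\gamma_1}\cdots s_{\gamma_r},\qquad w=s_{i_1}\cdots s_{i_m},\qquad \bar w=sw.$$
Then $\bar w$ is the product of the word $i_1\ldots i_m$ with the positions in $\Gamma$ deleted.

\begin{lemma}\label{red}
Deleting any subset of $\Gamma$ from $i_1\ldots i_m$ leaves a reduced word. In particular $l(\bar w)=m-r$.
\end{lemma}

\begin{proof}
For $J\subset\Gamma$ put $\beta_j^J=(\prod_{k\in J,\,k<j}s_{\beta_k})\beta_j$, all products being taken in increasing order. For $j\notin J$ these are the roots attached to the word with $J$ deleted. Suppose that this word is not reduced, with $J$ minimal. Then $\beta_i^J=-\beta_j^J$ for some $i<j$ outside $J$. Put $\sigma_k=\prod_{n\in J,\,k<n<j}s_{\beta_n}$. We have $\beta_i=-\sigma_i\beta_j$, so
$$\beta_i+\beta_j=\sum_{k\in J,\ i<k<j}n_k\beta_k,\qquad n_k=(\sigma_k\beta_j,\beta_k^\vee)\in\mathbb Z.$$
For such a $k$ let $J'=J\setminus\{k\}$. Then $\beta_i^{J'}=\beta_i^J$ and $\beta_j^J=\beta_j^{J'}-n_k\beta_k^{J'}$, whence $\beta_i^{J'}+\beta_j^{J'}=n_k\beta_k^{J'}$. By minimality these three roots are positive. So all $n_k$ are positive, contrary to (N).
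\end{proof}

The next notion replaces the good grading used for W--algebras.

\begin{definition}
A \emph{Kazhdan triple} for a datum consists of regular vectors $h_1,h_2\in\h_{\mathbb R}$, with $\delta=h_1-h_2$ regular, and a weight $\nu\in P\cap\h'$, such that:
\begin{itemize}
\item[(K1)] the chamber of $h_1$, the chambers $C_+$ and $\bar wC_-$, and the chamber of $sh_2$ are aligned in this order;
\item[(K2)] $h_1$ and $h_2$ are positive on $\Phi_\m$, and $\delta$ is positive on $\Phi_+\setminus\Phi_\m$;
\item[(K3)] $(h_2-s^{-1}h_1,\,\cdot\,)$ attains its maximum on $W\nu$ only at $\nu$;
\item[(K4)] $s\nu$ is negative on $\Phi_1=\Inv(\delta)$, and $\nu$ is positive on $\Phi_2=\Phi_\m\setminus\Phi_1$.
\end{itemize}
\end{definition}

We recall the data which define q-W algebras. Given any $s\in W$, write $\h_{\mathbb R}=\bigoplus_{i\ge0}\h_i$ as an orthogonal sum. Here $\h_0$ is the fixed space of $s$, and every other $\h_i$ is a line on which $s=-1$ or a plane on which $s$ is a nontrivial rotation. Choose generic $p_i\in\h_i$. The positive system $\Phi_+^s$ associated to $s$ consists of the roots $\beta$ for which the last nonzero number among the $(p_i,\beta)$ is positive. Let $\Phi_0$ be the set of roots in $\Phi^s_+$ fixed by $s$, let $D_0=|\Phi_0|$, and let $l_s$ be the length of $s$ relative to $\Phi_+^s$.

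\begin{proposition}{\bf (\cite{S1}, Proposition 5.1; see also \cite{S4}, \S2)}\label{ord}
There are a normal ordering of $\Phi_+^s$, divided into consecutive segments $\Phi_<,\Phi_\m,\Phi_>$ with $\Phi_0\subset\Phi_>$, and linearly independent roots $\gamma_1<\dots<\gamma_r$ in $\Phi_\m$, such that $s=s_{\gamma_1}\cdots s_{\gamma_r}$, condition {\rm(N)} holds, and
$$|\Phi_\m|=D-D_0-\tfrac12(l_s-r).$$
\end{proposition}

The sequence $\Phi_\m,\Phi_>,-\Phi_<$ is a normal ordering of another positive system, which we take as $\Phi_+$. This gives a datum, which we call \emph{associated to $s$}. In the case treated in \cite{S2}, $\Phi_<$ is empty.

\begin{proposition}\label{exist}
Every datum associated to an element $s\in W$ has a Kazhdan triple.
\end{proposition}

\begin{proof}
The operator $2-s-s^{-1}$ is a positive scalar on each $\h_i$, $i\geq1$. So for $p=\sum_{i\ge1}n^ip_i\in\h'$ with $n$ large, both $p$ and $(2-s-s^{-1})p$ are positive on $\Phi_+^s\setminus\Phi_0$. After perturbing $p$ in $\h'$ and rescaling it, we may also assume that $\nu=p-s^{-1}p$ lies in $P$ and is orthogonal to no root in $\Phi_+^s\setminus\Phi_0$.

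Let $C_1$ be the chamber of $\Phi_+^s$, and let $C_2$ be the chamber obtained from it by reversing the signs on $\Phi_0$. Both closures contain $p$. The roots positive on $wC_-$ are $\Phi_<\cup\Phi_\m\cup-\Phi_>$. Hence, using Lemma \ref{red},
\begin{gather*}
\dist(C_1,C_+)=|\Phi_<|,\qquad \dist(C_+,\bar wC_-)=D-m+r,\\
\dist(\bar wC_-,sC_2)=\dist(wC_-,C_2)=|\Phi_>|-D_0 .
\end{gather*}
The sum is $2(D-m)-D_0+r=l_s+D_0=\dist(C_1,sC_2)$. Thus $C_1,C_+,\bar wC_-,sC_2$ are aligned.

In the rest of the proof inversion sets are taken in $\Phi^s_+$. We need three inclusions.

First, $\nu-s\nu=(2-s-s^{-1})p$, so $\Inv(\nu)\subset\Inv(s\nu)$.

Second, a root $\beta\in\Phi_<$ is positive on $C_1$ and negative on $C_+$, hence negative on $sC_2$. So $(sp,\beta)\le0<(p,\beta)$, and $\Phi_<\subset\Inv(s\nu)$.

Third, let $\beta\in\Phi_>\setminus\Phi_0$. Then $s\beta$ is positive on $sC_2$ and negative on $\bar wC_-$, hence negative on $C_1$. So $(s^{-1}p,\beta)\le0<(p,\beta)$. Since $\nu$ vanishes on $\Phi_0$, we get $\Inv(\nu)\subset\Phi_<\cup\Phi_\m$.

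Choose a regular $\delta_0$ whose inversion set is the join of $\Inv(\nu)$ and $\Phi_<$. Then
$$\Inv(\nu)\cup\Phi_<\ \subset\ \Inv(\delta_0)\ \subset\ \Inv(s\nu)\cap(\Phi_<\cup\Phi_\m).$$
Put $h_1=p+\theta\delta_0$ and $h_2=p-\theta\delta_0$ with small $\theta>0$. Then $h_1\in C_1$ and $h_2\in C_2$, which gives (K1) and the first half of (K2). The displayed inclusions give the rest of (K2), and (K4). Finally, $h_2-s^{-1}h_1$ tends to $\nu$ as $\theta\to0$, which gives (K3).
\end{proof}

\begin{remark}\label{example}
There are other data with Kazhdan triples. Let $w$ be a Coxeter element and $\Gamma=\{1,\dots,m\}$. Then (N) holds by linear independence, and $\bar w=1$. Generic $h_1\in C_+$, $h_2\in wC_-$ and any $\nu\in P\cap wC_-$ form a Kazhdan triple. In rank at least two this datum does not come from Proposition \ref{ord}, since that would force $l_s=2D-m>D$.
\end{remark}

Fix a datum. For $\omega\in\h_{\mathbb R}$ we have
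\begin{equation}\label{tel}
(1-s)\omega=\sum_k(s_{\gamma_{k+1}}\cdots s_{\gamma_r}\omega,\gamma_k^\vee)\gamma_k .
\end{equation}
So $1-s$ is invertible on $\h'$. Let $\kappa$ be the skew--symmetric operator equal to $\frac{1+s}{1-s}$ on $\h'$ and to zero on its orthogonal complement. If $(1-s)\omega=\gamma_i$ with $\omega\in\h'$, then \eqref{tel} shows successively that $\omega$ is orthogonal to $\gamma_r,\dots,\gamma_{i+1}$. Since $2\omega=(1+\kappa)\gamma_i$, we obtain
\begin{equation}\label{orth}
((1+\kappa)\gamma_i,\gamma_j)=0\qquad(i<j).
\end{equation}

Assume that $\frac12\kappa P\subset\Lambda$. Let $\mathcal F$ act by $q^{(\kappa\mu,\mu')/2}$ on a tensor product of vectors of weights $\mu,\mu'$. From now on $U$ carries the twisted comultiplication $\Delta_s=\mathcal F\Delta\mathcal F^{-1}$, written $\Delta_s x=x_1\otimes x_2$. Its antipode is $S$, its counit is $\epsilon$, and its R--matrix is $R^s=\mathcal F_{21}R\mathcal F^{-1}$. Put
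$$e_\beta=E_\beta K_{(\kappa/2-1)\beta},$$
and define $e^{(a)}$, $\tilde e_\beta$, $\tilde e^a$ as for $E$. Let $M$ be the $\A$--span of the $e^{(a)}$ supported on $\Phi_\m$. It is a subalgebra which depends only on $s$ and on the set $\Phi_\m$. By Lemma \ref{cop},
\begin{equation}\label{cops}
\Delta_se_\beta\in e_\beta\otimes K_{(\kappa-1)\beta}+1\otimes e_\beta+\sum\A\, e^{(a)}\otimes K_{(\kappa-1)|a|}e^{(b)},
\end{equation}
with $a,b$ as in that lemma. Hence $\Delta_sM\subset M\otimes U_\A^{\geq0}$.

Fix units $c_1,\dots,c_r\in\A$. The formulas
$$\chi(\tilde e_{\gamma_i})=c_i,\qquad \chi(\tilde e_\beta)=0\quad\text{for the other }\beta\in\Phi_\m$$
define a character of $\K M$. Indeed, in terms of the $e_\beta$ the expression \eqref{LS} becomes $e_\alpha e_\beta-q^{((1+\kappa)\alpha,\beta)}e_\beta e_\alpha$. The map $\chi$ kills it by \eqref{orth}, and kills the other side of the relation by (N).

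These are the objects of \cite{S1,S2}. The formula printed in \cite{S2} for $\Delta_se_i$ has $\kappa+1$ in place of $\kappa-1$. With root vectors satisfying \eqref{LS}, our sign is the one that makes $M$ a right coideal, as \cite{S2} requires.

\section{The locally finite part and q-W algebras}

The right adjoint action of $U$ on itself is $\Ad x(a)=S^{-1}(x_2)ax_1$. Let $U^{fin}$ be its locally finite part. For a lattice $V$ let $L_V\in\End V\otimes U$ be the image of
$$R^s_{21}R^s=\mathcal Fq^\Omega\Theta_{21}^{-1}q^\Omega\Theta^{-1}\mathcal F^{-1}.$$
For $\xi\in V^*$ and $v\in V$ let $\ell(\xi,v)\in U$ be the corresponding matrix entry. Since $L_V$ commutes with $\Delta_s$,
\begin{equation}\label{adl}
\Ad x(\ell(\xi,v))=\ell(\xi\circ x_2,\,S^{-1}(x_1)v).
\end{equation}
If $\xi\in(V_{\mu_1})^*$ and $v\in V_{\mu_2}$, then collecting the Cartan factors and using \eqref{theta} we find
\begin{equation}\label{entry}
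\begin{gathered}
\ell(\xi,v)=\sum_{a,b}*\ \xi\big(E^{(a)}\tau(F^{(b)})v\big)\ \tau(\tilde F^a)K_{\zeta_b}\tilde e^b,\\
\zeta_b=\mu_1+\mu_2+\tfrac12\kappa(\mu_1-\mu_2-|b|).
\end{gathered}
\end{equation}

Let $A$ be the $\A$--span of all $\ell(\xi,v)$. This is the usual integral form of $U^{fin}$ (see \cite{Jo}, \cite[\S5]{S2}, \cite{LTV}). It is stable under $\Ad U_\A$. By the hexagon identities it is a subalgebra, and $\Delta_sA\subset U_\A\otimes A$. If $\A$ is a field, $U^{fin}$ has the same properties, and everything below holds verbatim with $A=U^{fin}$.

Let $I=U\operatorname{Ker}\chi$. For a right $M$--module $Y$, with action written $\Ad$, put
$$\Wh(Y)=\{y\in Y:\Ad x(y)=\epsilon(x)y\text{ for all }x\in M\}.$$

\begin{lemma}\label{Umod}
On any $U$--module $Z$ the formula $\Ad x(z)=\chi(x_1)S^{-1}(x_2)z$ defines a right action of $M$. It satisfies
\begin{equation}\label{compat}
\Ad x(az)=\Ad x_2(a)\Ad x_1(z)
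\end{equation}
for $a\in U$, and $\Wh(Z)=\{z:Iz=0\}$.
\end{lemma}

\begin{proof}
The map $x\mapsto\chi(x_1)S^{-1}(x_2)$ is an antihomomorphism. The identity $x_2S^{-1}(x_1)=\epsilon(x)$ gives \eqref{compat}, and also $x_2\Ad x_1(z)=\chi(x)z$. So $I$ kills $\Wh(Z)$. Conversely, if $Iz=0$, then $\Ad x(z)=S^{-1}(x_2)x_1z=\epsilon(x)z$.
\end{proof}

Let $\one\in U/I$ be the class of $1$, and put
$$Q=A\one\simeq A/(A\cap I),\qquad \W=\Wh(Q).$$
By the lemma, the rule $(a\one)y=ay$ makes $\W$ an algebra, the \emph{q-W algebra}, and makes $Q$ a right $\W$--module. The vectors $\tau(\tilde F^a)K_\mu\tilde e^b\one$, with $b$ supported outside $\Phi_\m$, form a basis of $U/I$. By \eqref{entry}, $Q$ lies in their $\A$--span. Hence $\A\one$ is a direct summand of $Q$.

Let $\kk$ be any commutative $\A$--algebra, and denote base change to $\kk$ by a subscript. Taking $\A=\mathbb Z[q^{\pm1/d},c_1^{\pm1},\dots,c_r^{\pm1}]$, we obtain all commutative rings and all invertible values of the parameters.

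\begin{definition}
$\CC_\kk$ is the category of left $A_\kk$--modules $Y$ with a right action $\Ad$ of $M_\kk$ such that:
\begin{enumerate}
\item each $y\in Y$ is killed by all homogeneous elements of $M$ of large enough height;
\item \eqref{compat} holds for $a\in A$;
\item $(A\cap I)\Wh(Y)=0$.
\end{enumerate}
Morphisms respect both actions.
\end{definition}

In \cite[\S7]{S2} property (3) is derived from a condition on $U\otimes_AY$. It is the consequence used in the proof there, and we take it as the definition. By Lemma \ref{Umod}, $Q\in\CC_\A$. For $Y\in\CC_\kk$ and $y\in\Wh(Y)$, the map $Q\to Y$, $a\one\mapsto ay$, is well defined by (3) and $M$--equivariant by (2). In particular $\Wh(Y)$ is a $\W_\kk$--module, and the actions of $\W$ and $M$ on $Q$ commute.

\section{Quantum Bruhat cells and the Kazhdan filtration}\label{kazh}

Fix a lattice $V$. In the next two lemmas we work in $\End_\K(\K\otimes V)$, and a product of subspaces means the span of products. Let $B^+,B^-$ be the images of $U^{\ge0},U^{\le0}$, and let $N^\pm\subset B^\pm$ be spanned by the elements of nonzero weight. Let $t_i$ be the operator $T_i^{-1}$. For $z\in W$ with reduced word $j_1\ldots j_n$ put $t_z=t_{j_1}\cdots t_{j_n}$, so that $t_zV_\mu=V_{z\mu}$. Define
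$$\B(z)=B^+t_zB^-,\qquad \B'(z)=N^+t_zB^-+B^+t_zN^-.$$

\begin{lemma}\label{cell}
Suppose that $b_k=0$ for all $k\le m$ outside $\Gamma$. Then the operator $E^{(a)}\tau(F^{(b)})t_w$ lies in $\B(\bar w)$. It lies in $\B'(\bar w)$ unless $a=0$ and $b$ is supported on $\Gamma$.
\end{lemma}

\begin{proof}
We have $\tau(F^{(b)})t_w=gf$, where
$$g=F_{i_1}^{(b_1)}t_{i_1}\cdots F_{i_m}^{(b_m)}t_{i_m}$$
and $f\in U^-$ is homogeneous. The weight of $f$ is nonzero if $b_k\ne0$ for some $k>m$. So it suffices to show that $g\in\B(\bar w)$.

Put $Y_{m+1}=B^-$. Put $Y_k=\K[E_{i_k}]Y_{k+1}$ for $k\in\Gamma$, and $Y_k=t_{i_k}Y_{k+1}$ for the other $k\leq m$.

For a reduced word $\mathbf j$ with product $z$, take the algebra generated by $U^0$ and the $\tau(E_\beta)$, where $E_\beta$ runs over the root vectors of $\mathbf j$. Let $H(\mathbf j)$ be its image under $x\mapsto t_z^{-1}xt_z$. Then $H(\mathbf j)\subset B^-$. If $\mathbf ji$ is reduced, the PBW theorem in both orders gives
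\begin{equation}\label{H}
t_iH(\mathbf ji)t_i^{-1}=H(\mathbf j)\K[E_i]=\K[E_i]H(\mathbf j).
\end{equation}

Call $\mathbf j$ \emph{$k$--admissible} if $\mathbf ji_k\ldots i_m$ is reduced and stays reduced when any letters $i_n$, $n\in\Gamma$, $n\ge k$, are deleted. In that case $\mathbf ji_k$ is $(k+1)$--admissible, and so is $\mathbf j$ if $k\in\Gamma$. By \eqref{H} and descending induction on $k$,
$$H(\mathbf j)Y_k\subset Y_k\qquad\text{for every $k$--admissible }\mathbf j.$$

By Lemma \ref{red} the one--letter word $i_k$ is $(k+1)$--admissible. So $Y_{k+1}$ is stable under left multiplication by $U^0$ and $F_{i_k}$. For $k\in\Gamma$ it follows that $Y_k$ is stable under $U^0,E_{i_k},F_{i_k}$, and hence under $t_{i_k}$. Thus $F_{i_k}^{(b_k)}t_{i_k}Y_{k+1}\subset Y_k$ for all $k$, and $g\in Y_1$.

Finally, in $Y_1$ move each factor $\K[E_{i_k}]$ to the left past the preceding operators $t_i$. By Lemma \ref{red} their indices, followed by $i_k$, form a reduced word. So $E_{i_k}$ becomes an element of $U^+$, and $Y_1\subset\B(\bar w)$.
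\end{proof}

\begin{lemma}\label{shift}
If $l(zz_0z')=l(z)+l(z_0)+l(z')$, then $\B(zz_0z')\subset t_z\B(z_0)t_{z'}$. The same holds for $\B'$.
\end{lemma}

\begin{proof}
It suffices to treat one simple reflection at a time. Let $l(s_iz_0)>l(z_0)$. The PBW theorem gives $U^+=(U^+\cap T_i^{-1}U^+)\K[E_i]$. When moved to the right past $t_i$, the first factor stays in $U^+$. When moved past $t_it_{z_0}$, the element $E_i$ becomes $T_{z_0^{-1}}(-F_iK_{\alpha_i})\in N^-$. This gives $\B(s_iz_0)\subset t_i\B(z_0)$, and likewise for $\B'$. On the right use $U^-=\K[F_i](U^-\cap T_iU^-)$ in the same way.
\end{proof}

From now on let $(h_1,h_2,\nu)$ be a Kazhdan triple. For $\xi\in(V_{\mu_1})^*$ and $v\in V_{\mu_2}$ define the \emph{Kazhdan degree}
$$\deg(\xi,v)=(h_1,\mu_1-s\nu)+(h_2,\nu-\mu_2).$$

\begin{proposition}\label{vanish}
Suppose that the weights of $V$ lie in the convex hull of $W\nu$ and that $V_\nu$ has rank one.
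\begin{enumerate}
\item If $\deg(\xi,v)\le0$ and $(\mu_1,\mu_2)\ne(s\nu,\nu)$, then $\ell(\xi,v)\one=0$.
\item If $\xi$ generates $(V_{s\nu})^*$ and $v$ generates $V_\nu$, then $\ell(\xi,v)\one=*\,\one$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $\tilde e^b$ the factors from $\Phi_\m$ stand on the right. So only those $b$ allowed in Lemma \ref{cell} contribute when \eqref{entry} is applied to $\one$.

Define $z,z',z_0\in W$ by $h_1\in zC_+$, $h_2\in wz'^{-1}C_-$ and $\bar w=zz_0z'$. Condition (K1) reads
$$l(z)+(D-l(\bar w))+l(z')=D-l(z_0).$$
By Lemmas \ref{cell} and \ref{shift}, therefore,
$$E^{(a)}\tau(F^{(b)})\in t_zB^+t_{z_0}B^-t_{z'}t_w^{-1}.$$
Suppose that $\xi(E^{(a)}\tau(F^{(b)})v)\ne0$. Then there are a weight $\eta$ of $V$ and $\alpha,\alpha'\in\mathbb N\Phi_+$ such that
$$\mu_1=s\eta+z\alpha,\qquad \mu_2=\eta+wz'^{-1}\alpha'.$$
Unless $a=0$ and $b$ is supported on $\Gamma$, we can choose them with $(\alpha,\alpha')\neq(0,0)$. Now
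$$\deg(\xi,v)=(h_2-s^{-1}h_1,\nu-\eta)+(z^{-1}h_1,\alpha)-(z'w^{-1}h_2,\alpha').$$
By (K3) and the choice of $z,z'$, all three summands are nonnegative. They vanish together only if $\eta=\nu$ and $\alpha=\alpha'=0$. This proves (1). It also shows that in (2) only terms with $a=0$ and $b$ supported on $\Gamma$ survive.

For such a term $|b|=\nu-s\nu$. By \eqref{tel} and linear independence, the exponent of $\gamma_k$ must be $n_k=(\nu_k,\gamma_k^\vee)$, where $\nu_k=s_{\gamma_{k+1}}\cdots s_{\gamma_r}\nu$.

We check that $n_k\ge0$. Put $\gamma=s_{\gamma_1}\cdots s_{\gamma_{k-1}}\gamma_k$, so that $n_k=-(s\nu,\gamma^\vee)$. Cut the word of $\bar w$ at the deleted letter $i$ corresponding to $\gamma_k$, obtaining $\bar w=w'w''$. Then $\gamma=w'\alpha_i$ and $\bar w^{-1}\gamma=w''^{-1}\alpha_i$. Both roots are positive by Lemma \ref{red}. So $\gamma$ is positive on $C_+$ and negative on $\bar wC_-$, and (K1) gives $(sh_2-h_1,\gamma)<0$. By (K3),
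$$0\le(sh_2-h_1,\ s\nu-s_\gamma s\nu)=-n_k(sh_2-h_1,\gamma).$$
Hence $n_k\geq0$.

The operator $\tau(F_{\gamma_k})^{(n_k)}$ now maps the extremal weight space $V_{\nu_k}$ isomorphically onto $V_{\nu_{k-1}}$, with inverse $\tau(E_{\gamma_k})^{(n_k)}$. So $\xi(\tau(F^{(b)})v)$ is a unit. So is $\chi(\tilde e^b)=\prod c_k^{n_k}$. Finally $\zeta_b=(1+s)\nu-\kappa(1-s)\nu=0$, because $\nu\in\h'$.
\end{proof}

Next we filter $M$. By (K2) there is a second normal ordering of $\Phi_+$ with consecutive segments $\Phi_1,\Phi_2,\Phi_+\setminus\Phi_\m$. Let $X_a$ be the monomials $e^{(a)}$ for this ordering which are supported on $\Phi_\m$. They form a basis of $M$. Write $X_a=X_a''X_a'$, with $X_a'$ supported on $\Phi_1$ and $X_a''$ on $\Phi_2$. If these factors have weights $\alpha'_a$ and $\alpha''_a$, put
$$\deg X_a=(h_1,\alpha_a')+(h_2,\alpha_a'').$$
By (K2), $\deg X_a>0$ for $a\ne0$, and only finitely many $X_a$ have degree below any given bound. Let $M^{\ge n}$ be the span of the $X_a$ of degree at least $n$.

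Grade the algebra $U^{\geq0}\otimes U^{\geq0}$ by giving $x\otimes y$ the degree $(h_2,\alpha)+(h_1,\beta)$, where $\alpha,\beta$ are the weights of $x,y$.

\begin{lemma}\label{lead}
We have
$$\Delta_sX_a=X_a''\otimes K_{(\kappa-1)\alpha_a''}X_a'+(\text{terms of degree}>\deg X_a).$$
Moreover, $M^{\ge n}M^{\ge n'}\subset M^{\ge n+n'}$.
\end{lemma}

\begin{proof}
Apply \eqref{cops} for the second ordering. If $\beta\in\Phi_1$, a term whose first factor has weight $\alpha$ has degree $(h_1,\beta)-(\delta,\alpha)$. Here $\alpha$ is a sum of roots $\le\beta$, and $\delta$ is negative on these. So $1\otimes e_\beta$ is the only term of lowest degree. If $\beta\in\Phi_2$, a term whose second factor has weight $\alpha$ has degree $(h_2,\beta)+(\delta,\alpha)$. Here $\alpha$ is a sum of roots $\geq\beta$, and $\delta$ is positive on these. So $e_\beta\otimes K_{(\kappa-1)\beta}$ is the only term of lowest degree. Multiplying gives the formula.

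The leading terms in the formula are linearly independent. Hence $x\in M^{\geq n}$ if and only if all components of $\Delta_sx$ have degree at least $n$. The second claim follows.
\end{proof}

\begin{proposition}\label{dual}
There are elements $y_a\in Q$, with $y_0=\one$, such that
$$\Ad X_b(y_a)=\delta_{ab}\one\qquad\text{whenever }\deg X_b\ge\deg X_a.$$
\end{proposition}

\begin{proof}
Fix $a$. Let $U$ act on duals by $x\xi=\xi\circ S^{-1}(x)$. Put $V=V(n\nu)\otimes V'$, where $V'$ is the lattice whose dual is $V(-n\nu)$. Replace $\nu$ by $2n\nu$ in the Kazhdan triple. Then Proposition \ref{vanish} applies to $V$. Let $v_{s\nu}$ and $\xi_\nu$ generate $V_{s\nu}$ and $(V_\nu)^*$.

Consider the map $x\mapsto xv_{s\nu}$ on the span of the $X_b'$ of weight $\alpha_a'$, and the map $x\mapsto x\xi_\nu$ on the span of the $X_b''$ of weight $\alpha_a''$. For large $n$ both are split injections. For the first map, project to the summand in which the factor $V'$ keeps its extremal weight, and apply Lemma \ref{split} to $\Phi_1$ and the factor $V(n\nu)$. For the second, do the same with $\Phi_2$ and the factor $V(-n\nu)$ of $V^*$. In both cases the hypothesis of the lemma is (K4).

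Hence there are $\xi\in(V_{s\nu+\alpha_a'})^*$ and $v\in V_{\nu-\alpha_a''}$ such that
\begin{equation}\label{pair}
\xi(X_b'v_{s\nu})\ \xi_\nu(S^{-1}(X_b'')v)=\delta_{ab}\qquad\text{for all }b.
\end{equation}
Note that $\deg(\xi,v)=\deg X_a$. In \eqref{adl}, a component of $\Delta_sx$ of degree $n'$ lowers the Kazhdan degree by $n'$. So for $\deg X_b\ge\deg X_a$, Lemma \ref{lead} and Proposition \ref{vanish}(1) give
$$\Ad X_b(\ell(\xi,v)\one)=*\,\ell(\xi\circ X_b',S^{-1}(X_b'')v)\one .$$
The pair on the right has degree at most zero. By Proposition \ref{vanish} and \eqref{pair}, the right--hand side equals $*\,\delta_{ab}\one$. Take for $y_a$ a suitable unit multiple of $\ell(\xi,v)\one$.
\end{proof}

\section{Skryabin equivalence over an arbitrary ring}

For an $\A$--module $E$ let ${\rm hom}(M,E)$ be the module of $\A$--linear maps $M\to E$ which vanish in large height. It is a right $M$--module, with $(fx)(x')=f(xx')$. We can now prove the main result.

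\begin{theorem}\label{main}
Take a datum associated to an arbitrary element $s\in W$ or, more generally, any datum with a Kazhdan triple. Let $\kk$ be any commutative $\A$--algebra.
\begin{enumerate}
\item $Q$ is a free right $\W$--module with basis $\{y_a\}$, and $\Wh(Q_\kk)=\kk\otimes_\A\W$.
\item The functor $E\mapsto Q\otimes_\W E$ is an equivalence from the category of all left $\W_\kk$--modules to $\CC_\kk$. Its inverse is $\Wh$, which is exact. Both functors preserve finite generation.
\item Every $Y\in\CC_\kk$ is naturally isomorphic to ${\rm hom}(M,\Wh(Y))$ as an $M$--module. If $\kk$ is a field and $M_\kk$ is right Noetherian, then $Y$ is an injective $M_\kk$--module.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{exist} and \ref{dual} we have the elements $y_a$. We claim that for $Y\in\CC_\kk$ the map
\begin{equation}\label{dec}
\bigoplus_a\Wh(Y)\to Y,\qquad (u_a)\mapsto\sum_ay_au_a,
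\end{equation}
is bijective.

If $X_b$ has maximal degree among the $X_a$ with $u_a\ne0$, then
\begin{equation}\label{top}
\Ad X_b\Big(\sum_ay_au_a\Big)=u_b .
\end{equation}
This proves injectivity. Now let $y\neq0$, and let $n$ be the largest degree of a monomial $X_b$ which does not kill $y$. For $\deg X_b=n$ put $u_b=\Ad X_b(y)$. If $c\neq0$, then $\Ad X_c(u_b)=\Ad(X_bX_c)(y)=0$ by Lemma \ref{lead}. So $u_b\in\Wh(Y)$. The element $y-\sum_{\deg X_b=n}y_bu_b$ is killed by $M^{\geq n}$. There are only finitely many degrees below $n$, so induction proves surjectivity.

Applied to $Q\in\CC_\A$, the claim shows that the $y_a$ form a basis of $Q$ over $\W$. So $Q\otimes_\W E=\bigoplus_ay_a\otimes E$ for any $\W_\kk$--module $E$. Formula \eqref{top} holds in this module and shows that its Whittaker vectors are exactly $\one\otimes E$. They are killed by $A\cap I$, so $Q\otimes_\W E\in\CC_\kk$. Taking $E=\W_\kk$ completes (1).

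The bijectivity of \eqref{dec} now says that $Q\otimes_\W\Wh(Y)\to Y$ is an isomorphism. This proves the equivalence. Since \eqref{dec} is natural in $Y$, the functor $\Wh$ is exact. A set of Whittaker vectors generates $Y$ over $A_\kk$ if and only if it generates $\Wh(Y)$ over $\W_\kk$. This completes (2).

Let $\rho:Y\to\Wh(Y)$ be the projection onto the summand $a=0$ in \eqref{dec}. The map $\sigma:Y\to{\rm hom}(M,\Wh(Y))$ given by $\sigma(y)(x)=\rho(\Ad x(y))$ is natural and $M$--equivariant. We have $\sigma(y_au)(X_b)=\delta_{ab}u$ for $\deg X_b\geq\deg X_a$. So $\sigma$ is unitriangular, hence bijective.

Finally, let $\kk$ be a field and $M_\kk$ right Noetherian. We verify Baer's criterion. Let $J\subset M_\kk$ be a right ideal and $\varphi:J\to{\rm hom}(M,E)$ a homomorphism. Denote by $M_n$ the part of $M_\kk$ of height at least $n$. The ring $\bigoplus_{n\in\mathbb Z}M_nt^n$ is isomorphic to a polynomial ring over $M_\kk$, so its right ideal $\bigoplus_n(J\cap M_n)t^n$ is finitely generated. Hence $J\cap M_{n+c}\subset JM_n$ for some $c$ and all $n$. As $J$ is finitely generated, $\varphi(JM_n)=0$ for large $n$. So the map $x\mapsto\varphi(x)(1)$ extends from $J$ to a linear map $f:M_\kk\to E$ which vanishes on $M_{n+c}$. Then $\varphi(x)=fx$ for $x\in J$.
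\end{proof}

In particular, $\CC_\kk$ is closed under subobjects, quotients and direct sums, and these categories are stable under base change.

We return to the setting of \cite{S2}. Let $\varepsilon\in\mathbb C^*$, let $\A$ be the local ring of $\mathbb C[q^{\pm1/d}]$ at a $d$-th root of $\varepsilon$, and let $\kk=\mathbb C$ be its residue field. The only condition on the $c_i$ is that they do not vanish at this point. The algebra $U_\varepsilon^s(\m_+)$ of \cite{S2} is the specialization of the span of the monomials in the $e_\beta$, $\beta\in\Phi_\m$, \emph{without} divided powers. As there, we consider those $\varepsilon$ for which this span is a subalgebra.

\begin{corollary}\label{sharp}
Let $s\in W$ be arbitrary.
\begin{enumerate}
\item Suppose that no $\varepsilon^{(\beta,\beta)}$, $\beta\in\Phi_\m$, is a root of unity different from $1$. Then $U_\varepsilon^s(\m_+)=M_\kk$. The equivalence of Theorem \ref{main} holds for this algebra, and all objects of $\CC_\kk$ are cofree and injective over it.
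\item For every other $\varepsilon$ the module $Q_\kk$ is not of the form ${\rm hom}(U_\varepsilon^s(\m_+),E)$. So the conclusion of \cite[Theorem 7.7]{S2} fails.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case all $[n]_{q_\beta}!$ are units of $\A$. The algebra $M_\kk$ is then an iterated Ore extension by \eqref{LS}, hence Noetherian. In the second case some $e_\beta^n=[n]_{q_\beta}!\,e_\beta^{(n)}$ acts by zero on $Q_\kk$, although it is nonzero in $U_\varepsilon^s(\m_+)$. But $Q_\kk\neq0$, since $\A\one$ is a direct summand of $Q$, and ${\rm hom}(U_\varepsilon^s(\m_+),E)$ is faithful for $E\ne0$.
\end{proof}

\section{Quantum moment maps and localization of biequivariant $\mathcal D$--modules}\label{Dmod}

We keep the assumptions of Theorem \ref{main}. Let $\D$ be a $\kk$--algebra with a right action $\Ad$ of $U_\A$ which fixes $1$ and satisfies \eqref{compat}. Write $x\cdot f=\Ad(Sx)(f)$, and assume that for this left action $\D$ is a sum of homomorphic images of lattices. A \emph{quantum moment map} is an equivariant algebra homomorphism $\mu:A\to\D$ such that
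\begin{equation}\label{mom}
\mu(a)f=(a_1\cdot f)\mu(a_2),\qquad a\in A,\ f\in\D .
\end{equation}
Let $\CC(\D)$ be the category of $\D$--modules with an $M$--action which satisfy \eqref{compat} for all $a\in\D$ and which belong to $\CC_\kk$ via $\mu$. Put $\W(\D)=\Wh(\D\otimes_AQ)$.

\begin{theorem}\label{ham}
If $Y\in\CC_\kk$, then $\D\otimes_AY\in\CC(\D)$. The functor $\Wh$ is an equivalence from $\CC(\D)$ to the category of left $\W(\D)$--modules.
\end{theorem}

\begin{proof}
The algebra $M$ acts on $\D\otimes_AY$ by $\Ad x(f\otimes y)=\Ad x_2(f)\otimes\Ad x_1(y)$. By Theorem \ref{main}, $Y$ is a quotient of a direct sum of copies of $Q$. So by \eqref{mom}, $\D\otimes_AY$ is a quotient of a direct sum of modules $V\otimes Q$, where $V$ is a lattice and
$$a(v\otimes y)=a_1v\otimes a_2y,\qquad \Ad x(v\otimes y)=S^{-1}(x_2)v\otimes\Ad x_1(y).$$
These are the restrictions of the actions of Lemma \ref{Umod} on the $U$--module $V\otimes U/I$. Hence $V\otimes Q\in\CC_\A$. The first claim follows, since $\CC_\A$ is closed under direct sums and quotients.

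The object $\D\otimes_AQ=\D/\D\mu(A\cap I)$ represents $\Wh$ on the abelian category $\CC(\D)$, and $\W(\D)$ is the opposite of its endomorphism algebra. By Theorem \ref{main}, $\Wh$ is exact, commutes with direct sums and vanishes only on the zero object. So $\D\otimes_AQ$ is a small projective generator, which proves the second claim.
\end{proof}

Now let $\A=\mathbb C$, and let $q=\varepsilon$ be any number which is not a root of unity. Denote the quantum group by $U_\varepsilon$. We use the Heisenberg double $\D_\varepsilon=\mathbb C_\varepsilon[G]\otimes U_\varepsilon$ as in \cite[\S8]{S2}. It carries the locally finite right action $u_R$ of $U_\varepsilon$ by translations on the first factor, with $u_R(ff')=(u_1)_R(f)(u_2)_R(f')$. The coaction dual to $\Ad$ is an antihomomorphism $\Delta_{\rm Ad}:U_\varepsilon^{fin}\to\D_\varepsilon$, and
\begin{equation}\label{heis}
u_R(\Delta_{\rm Ad}(a))=\Delta_{\rm Ad}(\Ad u(a)),\qquad \Delta_{\rm Ad}(a)f=(a_1)_R(f)\Delta_{\rm Ad}(a_2).
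\end{equation}

Let $\lambda$ be a character of $U^0_\varepsilon$. Let $\mathcal O$ be the category of $U_\varepsilon^+$--locally finite weight modules with weights in $\lambda+P$. The $(U_\varepsilon^{\ge0},\lambda)$--equivariant $\D_\varepsilon$--modules are those whose restriction to $1\otimes U_\varepsilon$ lies in $\mathcal O$. For such a module put $\mathbf\Gamma(N)=\Hom_{U_\varepsilon}(M_\lambda,N)$, where $M_\lambda$ is the Verma module. Let $Z_\lambda$ be the annihilator of $M_\lambda$ in the center of $U_\varepsilon$, and put $\D_\varepsilon^\lambda=\D_\varepsilon\otimes_{U_\varepsilon}M_\lambda$.

\begin{proposition}{\bf (\cite{BK,BK2}; see \cite{S2}, Proposition 8.1)}\label{BBK}
Suppose that $\varepsilon$ is not a root of unity and that $\lambda$ is regular dominant in the sense of \cite{BK}. Then $\mathbf\Gamma$ is an equivalence from $(U_\varepsilon^{\ge0},\lambda)$--equivariant $\D_\varepsilon$--modules to right modules over $U_\varepsilon^{fin}/U_\varepsilon^{fin}Z_\lambda$. Its inverse is tensoring with $\D^\lambda_\varepsilon$ over $U_\varepsilon^{fin}$.
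\end{proposition}

The papers \cite{BK,BK2} use the untwisted comultiplication, but this makes no difference. For a $\D_\varepsilon$--module $N$ we have $V\otimes N\simeq N^{\dim V}$ over $U_\varepsilon$. So $\mathbf\Gamma$ is exact and faithful if and only if $X\mapsto\bigoplus_V\Hom_{U_\varepsilon}(M_\lambda,V\otimes X)$ is exact and faithful on $\mathcal O$. The map from $U_\varepsilon^{fin}$ to $\mathbf\Gamma(\D^\lambda_\varepsilon)=\bigoplus_VV^*\otimes\Hom_{U_\varepsilon}(M_\lambda,V\otimes M_\lambda)$, where $V$ runs over simple modules, is built from double braidings. The twist $\mathcal F$ carries both this functor and this map to their twisted versions.

To pass from right modules to left modules, let $\psi:U_\varepsilon\to U_{\varepsilon^{-1}}$ be the antiisomorphism which fixes $E_i,F_i,K_\mu$. It preserves $\Delta_s$ and satisfies $\psi S=S^{-1}\psi$. It also sends root vectors to nonzero multiples of root vectors, by \cite[37.2.4]{Lu}. Let $A=U_{\varepsilon^{-1}}^{fin}$, $M$ and $\W$ now refer to the parameter $\varepsilon^{-1}$. Then $\psi$ identifies the right--handed q-W algebra $W_\varepsilon^s(G)^r$ of \cite[\S8]{S2} with $\W^{opp}$, for suitable $c_i$. By \eqref{heis}, the formulas
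$$\Ad(\psi u)=(Su)_R,\qquad \mu=\Delta_{\rm Ad}\circ\psi^{-1}$$
define an action on $\D_\varepsilon$ and a quantum moment map. A \emph{biequivariant $\D_\varepsilon$--module} is an object of $\CC(\D_\varepsilon)$ which is $(U_\varepsilon^{\ge0},\lambda)$--equivariant.

\begin{theorem}
Let $s\in W$ be arbitrary, let $\varepsilon\in\mathbb C^*$ be any number which is not a root of unity, and let $\lambda$ be regular dominant. Then $\Wh\circ\,\mathbf\Gamma$ is an equivalence from the category of biequivariant $\D_\varepsilon$--modules to the category of right modules over $W_\varepsilon^s(G)^r/W_\varepsilon^s(G)^rZ_\lambda$.
\end{theorem}

\begin{proof}
The subalgebra $1\otimes U_\varepsilon$ consists of invariants and commutes with $\mu(A)$. So for a biequivariant module $N$ the space $\mathbf\Gamma(N)$ is a subobject of $N$ in $\CC_{\mathbb C}$. It is killed by $\psi(Z_\lambda)$.

Conversely, let $Y\in\CC_{\mathbb C}$ be killed by $\psi(Z_\lambda)$. Then $\D^\lambda_\varepsilon\otimes_AY$ is a quotient of $\D_\varepsilon\otimes_AY$ by an $M$--stable submodule. It is therefore biequivariant by Theorem \ref{ham}.

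The adjunction maps $y\mapsto1\otimes y$ and $f\otimes n\mapsto fn$ are $M$--equivariant, and they are bijective by Proposition \ref{BBK}. Thus $\mathbf\Gamma$ identifies biequivariant modules with the objects of $\CC_{\mathbb C}$ killed by $\psi(Z_\lambda)$. A central element $z$ acts on $Q\otimes_\W E$ through the action of $z\one\in\W$ on $E$. Theorem \ref{main} now completes the proof.
\end{proof}

\end{document}
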